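# One coordinate at a time: a short proof of the Cai–Guo lower bounds for loss estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Guo determined how well the loss $\|\hat\beta-\beta\|_q^2$, $1\le q\le2$, of a sparse regression estimator can be assessed from the data. We give a short, self-contained proof of their lower bounds. Bessel's inequality shows that, for a fixed event, a little noise can be exchanged for one regression coefficient while barely changing the probability of the event. Repeating this exchange replaces the usual priors, mixtures and overlap calculations. One argument then covers point and interval estimation, known and unknown noise level, and all sparsity regimes.

## 1. The theorem

We observe $Z=(X,y)$ with $y=X\beta+\epsilon$. The $n$ rows of $X$ are independent $N_p(0,\Sigma)$ vectors, and $\epsilon\sim N_n(0,\sigma^2\mathrm I)$ is independent of $X$. The parameter is $\theta=(\beta,\Sigma,\sigma)$. For constants $M_1\ge1$ and $M_2\ge\sigma_0>0$, let

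$$\Theta_0(k)=\{(\beta,\mathrm I,\sigma_0):\|\beta\|_0\le k\},$$

$$\Theta(k)=\{(\beta,\Sigma,\sigma):\|\beta\|_0\le k,\ M_1^{-1}\mathrm I\preceq\Sigma\preceq M_1\mathrm I,\ 0<\sigma\le M_2\}.$$

An estimator $\hat\beta$ is given, and we want to assess its loss $L_q=\|\hat\beta-\beta\|_q^2$.

Fix $C^*>0$ and $0\le\gamma<1/2$, and put
$$c_0=\min\Big\{\frac1{18},\frac{1-2\gamma}{16C^*}\Big\}.$$
The sparsity levels are integers $1\le k_0\le k_1\le k$ satisfying

$$k\le c_0\min\Big\{p^\gamma,\frac n{\log p}\Big\},\qquad k_0\le c_0\min\Big\{k_1,\frac{\sqrt n}{\log p}\Big\}.\tag{B}$$

Fix $\beta^*$ with $\|\beta^*\|_0\le k_0$, and let $\theta_0=(\beta^*,\mathrm I,\sigma_0)$. The only requirement on $\hat\beta$ is

$$\mathbb P_{(\beta^*,\mathrm I,\sigma)}\Big(\|\hat\beta-\beta^*\|_q^2\le C^*k_0^{2/q}\,\frac{\log p}n\,\sigma^2\Big)\ge\frac34.\tag{1}$$

Assumption **(A1)** is (1) for $\sigma=\sigma_0$. Assumption **(A2)** is (1) for all $\sigma\in[\sigma_0,2\sigma_0]$.

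**Theorem.** *Assume (B), and take any row of the following table.*

| Case | Hypothesis | $\Theta$ | $\Theta'$ | Rate $R$ |
|---|---|---|---|---|
| (a) | (A1), $1\le q\le2$ | $\Theta_0(k)$ | $\{\theta_0\}$ | $k^{2/q-1}\min\{k\frac{\log p}n,\frac1{\sqrt n}\}$ |
| (b) | (A2), $1\le q<2$ | $\Theta_0(k)$ | $\Theta_0(k_1)$ | $k^{2/q-1}k_1\frac{\log p}n$ |
| (c) | (A1), $1\le q\le2$ | $\Theta(k)$ | $\{\theta_0\}$ | $k^{2/q}\frac{\log p}n$ |

*There is $c>0$, depending only on $q$ and $\gamma$, with the following properties.*

1. *If $\mathbb P_\theta(l(Z)\le L_q\le u(Z))\ge3/4$ for all $\theta\in\Theta$, then the interval $[l,u]$ satisfies*
$$\sup_{\theta\in\Theta'}\mathbb E_\theta(u-l)\ge3cR\sigma_0^2.$$
2. *Every estimator $\hat L(Z)$ satisfies*
$$\sup_{\theta\in\Theta}\mathbb P_\theta\big(|\hat L-L_q|\ge cR\sigma_0^2\big)\ge\frac14.$$

### Relation to the statements of Cai and Guo

The hypotheses in [1] imply ours:

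- Their $c_0$ is a minimum whose terms include $(1-2\gamma)/(16C^*)$ and $\frac23\sqrt{\log(1+\epsilon_1^2)}$, where $0<\epsilon_1\le1/12$. It is therefore at most our $c_0$.
- Their error probabilities $\alpha$ and $\alpha_0$ are below $1/4$.
- Their form of (1) has $\|\beta^*\|_0$ in place of $k_0$, and a strict inequality inside the probability. It implies (1). It also forces $\beta^*\ne0$, so $k_0\ge1$.

Their main result, **Theorem 1 of [1]**, is assertion 2 in case (a) with $q=2$ and in case (b), both with $k_1=k$. Its companion for unknown $\Sigma$ and $\sigma$, **Theorem 2 of [1]**, is assertion 2 in case (c).

Assertion 1 gives the lower bounds on minimax and adaptive interval length in their **Theorems 3–7**, with $k$ playing the role of their $k_2$. Theorems 3 and 4 follow from (a), Theorems 5 and 6 from (a) and (b), and Theorem 7 from (c) applied at each of the two sparsity levels.

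Section 5 recalls the matching upper bounds for rate-optimal estimators. We do not re-derive the error bounds of particular algorithms such as the Lasso, or treat the additional model in Section 7 of [1].

## 2. Previous proofs and what is new

The rates are due to Cai and Guo [1]. Their proof, laid out in their Sections 6 and 9 and completed in a supplement, rests on two general reduction theorems. One compares a point with a mixture. The other compares two mixtures through two auxiliary points. For $q<2$ and known noise level, the first is used when $k\lesssim\sqrt n/\log p$ and the second for larger $k$. Each application needs priors and bounds on the distances between the resulting laws. Nickl and van de Geer [2] had earlier proved related bounds for $\ell_2$ confidence balls, using the detection lower bounds of Ingster, Tsybakov and Verzelen [3].

The shortest earlier route to such distance bounds that I know is the second-moment method against a null of matching variance [3, 4]. A compact version is Proposition 1 of [5]. One draws a random support, computes the joint moment of the likelihood ratios of two overlapping supports, and bounds an exponential moment of their hypergeometric overlap.

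**What is new here is the proof.**

- Lemma 1 replaces the mixture calculation by Bessel's inequality and the triangle inequality. It computes only with a single added coefficient. No prior, overlap distribution or concentration inequality appears.
- The lemma returns an actual parameter value. Applying it to two explicit events replaces both reduction theorems.
- There is no separate argument for the sparsity regimes, for unknown noise level, or for point estimation.

Several ideas are borrowed. Compensating for a signal by changing the noise variance appears in [3, 4]. Comparing signals of similar $\ell_2$ norm and different $\ell_q$ norm through a noisier auxiliary point is the idea of [1]. The use of Bessel's inequality is modelled on statistical-query lower bounds [6]. Changing one coordinate at a time is the hybrid argument familiar from cryptography [7].

## 3. Exchanging noise for signal

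Write $P_{b,v}$ for the law of $Z$ when $\beta=b$, $\Sigma=\mathrm I$ and $\sigma^2=v$. Write $\mathbf 1_S$ for the indicator vector of $S\subset\{1,\dots,p\}$. Events may also depend on independent auxiliary randomness, such as a random sample split. This does not change any likelihood ratio.

We need one Gaussian integral. If $\phi_v$ is the $N(0,v)$ density and $|t|<1$, then

$$\int\frac{\phi_{1+t}^2}{\phi_1}=\frac1{1+t}\Big(\frac2{1+t}-1\Big)^{-1/2}=(1-t^2)^{-1/2}.\tag{2}$$

Also, if $\Lambda=dP/dQ$ is square integrable, then for every event $A$,

$$P(A)-Q(A)=\big\langle 1_A-\tfrac12,\ \Lambda-1\big\rangle_{L^2(Q)},\qquad\big\|1_A-\tfrac12\big\|_{L^2(Q)}=\tfrac12.\tag{3}$$

**Lemma 1.** *Let $b\in\mathbb R^p$ and $a,v>0$, and let $0\le m\le p/2$ be an integer. For every event $A$ there is a set $S$ of $m$ coordinates such that*

$$\big|P_{b+a\mathbf 1_S,\,v}(A)-P_{b,\,v+ma^2}(A)\big|\le\frac{m\,e^{na^2/(2v)}}{\sqrt p}.$$

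*Proof.* First consider one coordinate. Put $Q=P_{b,v+a^2}$, $P_j=P_{b+ae_j,v}$ and $\Lambda_j=dP_j/dQ$, and let
$$W=\frac{y-Xb}{\sqrt{v+a^2}}.$$
Under $Q$, the entries of $(X,W)$ are independent standard normals. Under $P_j$, the only change is that each pair $(X_{ij},W_i)$ has correlation $\rho=a/\sqrt{v+a^2}$.

Thus $\Lambda_j$ is a function of $(X_{\cdot j},W)$, and under $Q$ the $\Lambda_j$ are independent given $W$. Since $W$ has the same law under $P_j$ and $Q$, we have $\mathbb E_Q[\Lambda_j\mid W]=1$. Hence the functions $\Lambda_j-1$ are orthogonal in $L^2(Q)$.

The $2n$ variables $(X_{ij}\pm W_i)/\sqrt2$, $1\le i\le n$, are independent under both laws. Their variances are $1\pm\rho$ under $P_j$ and $1$ under $Q$. By (2),
$$\mathbb E_Q(\Lambda_j-1)^2\le\mathbb E_Q\Lambda_j^2=(1-\rho^2)^{-n}=(1+a^2/v)^n\le e^{na^2/v}.$$
Bessel's inequality and (3) now give
$$\sum_{j=1}^p\big(P_j(A)-Q(A)\big)^2\le\tfrac14e^{na^2/v}.$$
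So $|P_j(A)-Q(A)|\le e^{na^2/(2v)}/\sqrt p$ for all but at most $p/4$ indices $j$.

Now start from $P_{b,v+ma^2}$ and make this exchange $m$ times. Each step lowers the noise variance by $a^2$ and adds $a$ to a coordinate that is neither exceptional at that step nor already used. Such a coordinate exists because $p/4+m<p$. The variance never falls below $v$, so each step changes the probability of $A$ by at most $e^{na^2/(2v)}/\sqrt p$. ∎

The second lemma is the standard fact that a variance cannot be determined to better than order $n^{-1/2}$.

**Lemma 2.** *If $n\ge2$, $v\ge1$ and $0\le h\le1/(3\sqrt n)$, then $|P_{b,v+h}(A)-P_{b,v}(A)|\le1/8$ for every event $A$.*

*Proof.* By (2) and Bernoulli's inequality, the likelihood ratio has second moment
$$(1-h^2/v^2)^{-n/2}\le(1-nh^2/2)^{-1}\le18/17.$$
By (3) and Cauchy–Schwarz, the difference is at most $1/(2\sqrt{17})<1/8$. ∎

## 4. Proof of the theorem

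Assertion 2 follows from assertion 1. The interval $\hat L\pm cR\sigma_0^2$ is too short to have coverage $3/4$ throughout $\Theta$.

To prove assertion 1, we compare a perturbation of $\beta^*$ spread over many coordinates with one concentrated on few coordinates, or on none.

### Step 1. Near and far points

Dividing $y$, $\beta$ and $\hat\beta$ by $\sigma_0$, we may assume $\sigma_0=1$. Put
$$\lambda^2=(1-2\gamma)\frac{\log p}n,\qquad K=k-k_0,\qquad\nu=\frac2q-1\in[0,1].$$
Condition (B) gives $n\ge2$, $k\le p/2$, $K\ge17k/18$ and $k\lambda^2\le1/18$. If Lemma 1 is applied with at most $k$ coordinates and with $a^2/v\le\lambda^2$, its error is at most

$$\frac{k\,e^{n\lambda^2/2}}{\sqrt p}=kp^{-\gamma}\le\frac1{18}.\tag{4}$$

Choose $m$, $s$ and $v$ as follows. In case (b) we have $\nu>0$, and we set $\zeta=18^{-2/\nu}\le1/324$.

| Case | $m$ | $s$ | $v$ |
|---|---|---|---|
| (a) | $0$ | $\min\{k,\sqrt n/\log p\}$ | $1$ |
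| (b) | $\lfloor\zeta(k_1-k_0)\rfloor$ | $\min\{k,\sqrt n/\log p\}$ | $1$ |
| (c) | $0$ | $k$ | $1-s\lambda^2/3$ |

Define $a,\tau>0$ and a reference law $Q$ by
$$Ka^2=(m+s/3)\lambda^2,\qquad\tau^2=1+m\lambda^2,\qquad Q=P_{\beta^*,\tau^2}.$$
Since $m\le K/324$ and $s\le k\le18K/17$, we have $a^2\le\lambda^2/2$, $v\ge1/2$ and $\tau^2\le1.01$.

We use two kinds of parameter values, both with $\Sigma=\mathrm I$.

- A **near point** has $\beta=\beta^*+\lambda\mathbf 1_S$ with $|S|=m$, and noise variance $1$. It lies in $\Theta'\subset\Theta$.
- A **far point** has $\beta=\beta^*+a\mathbf 1_S$ with $|S|=K$, and noise variance $v$. It lies in $\Theta$.

By Lemma 1 and (4), every event $A$ satisfies

$$\mathbb P_\theta(A)\ge Q(A)-\tfrac1{18}\quad\text{for some near point }\theta.\tag{5}$$

Likewise, since $a^2/v\le\lambda^2$, some far point gives $A$ a probability within $1/18$ of $P_{\beta^*,v+Ka^2}(A)$. The difference $v+Ka^2-\tau^2$ is $0$ in case (c), and is $s\lambda^2/3\le1/(3\sqrt n)$ in cases (a) and (b). By Lemma 2, every event $A$ therefore satisfies

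$$\mathbb P_\theta(A)\ge Q(A)-\tfrac1{18}-\tfrac18\quad\text{for some far point }\theta.\tag{6}$$

### Step 2. The losses are separated

Every far point is at $\ell_q$ distance $d$ from $\beta^*$, where
$$d^2=K^{2/q}a^2=K^\nu(m+s/3)\lambda^2.$$
Every near point is at distance at most $d/18$. This is trivial when $m=0$, and in case (b),
$$m^{2/q}\lambda^2\le(\zeta K)^\nu m\lambda^2\le(d/18)^2.$$

By (B), $k_0\le K$ and $k_0\le c_0s\le(1-2\gamma)s/(16C^*)$. Hence
$$C^*k_0^{2/q}\,\frac{\log p}n\,\tau^2\le\frac{K^\nu s\lambda^2\tau^2}{16}\le\frac{3\tau^2}{16}\,d^2\le\Big(\frac{4d}9\Big)^2.$$
We may use (1) with $\sigma=\tau$, because $\tau=1$ in cases (a) and (c), and $1\le\tau\le2$ in case (b). So the event
$$G=\{\|\hat\beta-\beta^*\|_q\le4d/9\}$$
has $Q(G)\ge3/4$. On $G$, the triangle inequality gives

$$L_q\ge(5d/9)^2\ \text{ at every far point},\qquad L_q\le(d/2)^2\ \text{ at every near point}.\tag{7}$$

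### Step 3. Two events

Let $[l,u]$ have coverage at least $3/4$ on $\Theta$. Split $G$ into
$$A=G\cap\{u<(5d/9)^2\},\qquad B=G\cap\{u\ge(5d/9)^2\}.$$
Neither event depends on a choice of $S$.

By (7), at every far point the interval misses $L_q$ on $A$. So every far point gives $A$ probability at most $1/4$, and (6) yields
$$Q(A)\le\tfrac14+\tfrac1{18}+\tfrac18.$$
By (5) applied to $B$, there is a near point $\theta\in\Theta'$ with
$$\mathbb P_\theta(B)\ge Q(G)-Q(A)-\tfrac1{18}\ge\tfrac14+\tfrac1{72}.$$
With $\mathbb P_\theta$-probability at least $1/72$, the event $B$ occurs and the interval covers $L_q$. When both happen, $u\ge(5d/9)^2$ and $l\le L_q\le(d/2)^2$, so $u-l\ge d^2/18$. Therefore
$$\mathbb E_\theta(u-l)\ge d^2/1296.$$

It remains to read off the rate from
$$d^2\ge\tfrac{17}{18}(1-2\gamma)\,k^\nu\,(m+s/3)\,\frac{\log p}n.$$
In cases (a) and (c), $R$ is exactly $k^\nu s(\log p)/n$. In case (b), $s\ge18k_0\ge3$, so
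$$m+s/3\ge m+1\ge\zeta(k_1-k_0)\ge\zeta k_1/2.$$
In all cases $d^2/R$ is bounded below by a positive constant depending only on $q$ and $\gamma$. This proves the theorem. ∎

**Remark.** Case (c) used coverage only at points with $\Sigma=\mathrm I$ and $\sigma\le\sigma_0$. It did not use the condition $k_0\le c_0\sqrt n/\log p$.

## 5. The rates are attained

For completeness we recall the matching upper bounds. They follow the constructions of [1, 2], and no novelty is claimed for them.

Take $\sigma_0=1$, assume $k\log p\le n$, and fix $\alpha\in(0,1)$. Suppose $\hat\beta$ is rate-optimal in the following sense. For every $1\le j\le k$ and $\theta\in\Theta(j)$,

$$L_q\le Cj^{2/q}\frac{\log p}n\quad\text{and}\quad L_2\le Cj\frac{\log p}n\tag{8}$$

hold with probability at least $1-\eta$, where $\eta\le\alpha/2$.

**The trivial interval.** The interval $[0,Ck^{2/q}(\log p)/n]$ has coverage at least $1-\alpha$ on $\Theta(k)$. This interval and the estimator $\hat L=0$ match case (c), case (b) with $k_1=k$, and case (a) with $k\le\sqrt n/\log p$.

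**The $\ell_2$ loss on $\Theta_0(k)$.** Suppose $n'\asymp n$ observations are held out from $\hat\beta$, and let $T$ be the mean squared residual on them. Given $\hat\beta$, the ratio $T/(1+L_2)$ has law $\chi^2_{n'}/n'$, with mean $1$ and variance $2/n'$. On the event (8) we have $L_2\le C$. By Chebyshev's inequality, with probability at least $1-\alpha$, both (8) and
$$|T-1-L_2|\le\omega:=\frac{2(1+C)}{\sqrt{\alpha n'}}$$
hold. So the estimator $T-1$ and the interval $T-1\pm\omega$ match case (a) for $q=2$ and $k\ge\sqrt n/\log p$.

**Adaptive length for $q<2$ on $\Theta_0(k)$.** Suppose in addition that $\eta\lesssim n^{-1/2}$, and that the event (8) also includes $\|\hat\beta-\beta\|_1^2\le CkL_2$. The last inequality follows from the usual cone condition. Hölder's inequality $\|x\|_q\le\|x\|_1^\nu\|x\|_2^{1-\nu}$ then gives $L_q\le(Ck)^\nu L_2$. Hence
$$\big[0,\ (Ck)^\nu\min\{C,(T-1+\omega)_+\}\big]$$
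has coverage at least $1-\alpha$ on $\Theta_0(k)$. On the event (8), the conditional mean of $|T-1-L_2|$ given $\hat\beta$ is at most $\omega$. The expected length on $\Theta_0(k_1)$ is therefore at most
$$(Ck)^\nu\Big(Ck_1\frac{\log p}n+2\omega+C\eta\Big)\lesssim k^{2/q-1}\Big(k_1\frac{\log p}n+\frac1{\sqrt n}\Big).$$
For $k\ge\sqrt n/\log p$, this matches the larger of the rates in (a) and (b).
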